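# Factor-Augmented Panel Regressions with Staggered and Persistent Treatments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the probability limits of the principal components (PC) and interactive fixed effects (IFE) estimators when the treatment is persistent, confounding and treatment effects are nonparametric, and the number of factors grows. The leading case is staggered adoption, which existing variance-weighting results exclude. The two estimators then have different limits, and both depend only on the effects at the adoption date. PC converges to a mean of these effects, weighted by the square root of the adoption density. IFE converges to a generalized median, which can be negative when every effect is positive and adoption is randomized. Both results are cases of a general theory that also covers integrated and fractional regressors. Under staggered adoption, the PC estimator is root-$n$ asymptotically normal around a convex average of cohort effects, and two-way clustered standard errors give valid confidence intervals.

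## 1 Introduction

Regressions with interactive fixed effects are often used to evaluate a policy when parallel trends are in doubt (Kim and Oka, 2014; Gobillon and Magnac, 2016). Juodis and Weidner (2026) recently gave such regressions a nonparametric interpretation. With a growing number $R$ of factors, the PC estimator of Greenaway-McGrevy et al. (2012) and the IFE estimator of Bai (2009) converge to the same variance-weighted average effect, of the kind studied by Angrist (1998). That result needs a regressor whose variance stays positive after the factors are removed. A policy that is adopted at different dates and then remains in force does not have this property: $R$ factors leave a variance of order at most $1/R$. It has therefore been open what the two estimators measure in the standard difference-in-differences design.

This paper gives the answer. Let $f$ be the density of adoption dates, and call the treatment effect at the adoption date the *impact effect*. We show that:

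1. PC converges to the $\sqrt f$-weighted mean of the impact effects.
2. IFE converges to the minimizer of an explicit nuclear-norm criterion. If impact effects vary only across cohorts, this is their $\sqrt f$-weighted median.
3. The IFE limit can have the wrong sign when units respond differently to common shocks, even with no confounding and no dynamic effects.
4. PC permits root-$n$ inference without parallel trends or overlap.

The first three findings extend to a scale of persistent regressors. Suppose that the change in the regressor over a fraction $h$ of the sample period has second moment about $v(s)h^\alpha$ at date $s$, where $0<\alpha\le1$. Then PC weights dates by $v(s)^{1/(1+\alpha)}$, and IFE minimizes a Schatten norm of order $2/(1+\alpha)$. Staggered adoption and unit roots have $\alpha=1$. Variance weighting, and the agreement of the two estimators, correspond to the endpoint $\alpha=0$.

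These results are counterparts, for factor-augmented regressions, of the analysis of two-way fixed effects (TWFE) by de Chaisemartin and D'Haultfœuille (2020) and Goodman-Bacon (2021). Xu (2017) warned that heterogeneous effects can bias IFE. The closest work is Cardoso et al. (2026). They take a single adoption date and effects with an exact finite factor structure, and show that IFE recovers only the intercept of that structure. Failure of IFE under heterogeneity is thus known. Our contribution is its limit for general effects in staggered and persistent designs. Freeman and Weidner (2023) and Freeman and Kristensen (2026) allow nonparametric confounding with a common slope. Athey and Imbens (2025) and Deaner et al. (2026) construct other estimators of average effects under overlap.

Our main tool is an asymptotic formula for the error of the best rank-$R$ approximation to a panel. For a fixed covariance operator, such eigenvalue asymptotics are classical (Birman and Solomyak, 1970; Bronski, 2003). We need them for the sample matrix, with growing rank and infinitely many common shocks, and use the locally Toeplitz method of Kac et al. (1953) and Tilli (1998). Onatski and Wang (2021) study the leading principal components of integrated panels, whereas our limits are determined by the components that are left over.

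Section 2 explains the mechanism and defines persistence. Section 3 states the probability limits. Section 4 covers inference and the scope of the results, and Section 5 concludes. The proofs are in the Appendix.

*Notation.* The spectral and Frobenius norms are $\|A\|$ and $\|A\|_2$. The Schatten norm $\|A\|_{S_p}$ is the $\ell^p$ norm of the singular values, and $p=1$ gives the nuclear norm. For $n\times T$ matrices,
$$\langle A,B\rangle=\frac1{nT}\sum_{i,t}A_{it}B_{it},\quad |A|=\langle A,A\rangle^{1/2},\quad |A|_{\rm op}=\frac{\|A\|}{\sqrt{nT}},\quad d_R(A)=\min_{{\rm rank}F\le R}|A-F|.$$
For an $n$- or $T$-vector, $|\cdot|$ is the root mean square. Positive constants $c,C$ may change between lines. Limits are taken as $n,T\to\infty$, with $R=R_{nT}$.

## 2 Weighted means and medians of treatment effects

### 2.1 A simple staggered design

Let $P$ project onto the leading $R$ right singular vectors of $X$, and put $W=X(I-P)$. The two estimators are
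$$\widehat\beta_{\rm PC}=\frac{\langle Y,W\rangle}{|W|^2},\qquad \widehat\beta_{\rm IFE}\in\operatorname*{argmin}_{\beta\in\mathbb R}d_R(Y-\beta X).$$

We first give an informal calculation. Let $X_{it}=1\{t/T\ge G_i\}$, where $G_i$ is the rescaled adoption date. Divide $[0,1]$ into windows of lengths $l_j$. In window $j$, adoption has density $f_j$ and adopters have effect $\theta_j$. There is no noise.

Up to a matrix of fixed rank, $Y-\beta X$ is block diagonal, with one triangular block for each window. The $r$th normalized singular value of block $j$ is about $|\theta_j-\beta|\sqrt{f_j}\,l_j/(\pi r)$. Least squares distributes the $R$ factors optimally over the blocks, so
$$d_R(Y-\beta X)^2\approx\min_{\sum_jR_j=R}\ \sum_j\frac{(\theta_j-\beta)^2f_jl_j^2}{\pi^2R_j}=\frac1{\pi^2R}\Big(\sum_j|\theta_j-\beta|\sqrt{f_j}\,l_j\Big)^2 .$$
Windows that fit badly attract more factors. This turns squared loss into absolute loss, and IFE into a median. PC distributes its factors using $X$ alone, and so produces a mean with weights $\sqrt{f_j}\,l_j$.

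### 2.2 Persistent processes

Fix $\alpha\in(0,1]$, and set
$$p=\frac2{1+\alpha}\in[1,2),\qquad \gamma(l)=\tfrac12\big(|l+1|^\alpha+|l-1|^\alpha-2|l|^\alpha\big).$$
The sequence $\gamma$ is the autocovariance of fractional Gaussian noise. It is absolutely summable, and equals $1\{l=0\}$ when $\alpha=1$.

For a right-continuous process $z$ on $[0,1]$ and a grid size $M$, write $\Delta_jz=z(j/M)-z((j-1)/M)$. Define
$$[z]=\Big\|\sup_s|z(s)|\Big\|_{L^2}+\sup_{s\ne s'}\frac{\|z(s)-z(s')\|_{L^2}}{|s-s'|^{\alpha/2}}+\sup_M\Big\|M^{\alpha-1}\sum_{j=1}^M(\Delta_jz)^2\Big\|_{L^2}^{1/2}.$$

**Definition.** A finite or countable family of processes is *$\alpha$-regular* if $\sum_z[z]<\infty$ and, for any two members $z,w$, there is a Riemann integrable function $\Sigma_{zw}$ such that
$$\frac1M\sum_{j,l=1}^M\Big(M^\alpha\,\mathbb E[\Delta_jz\,\Delta_lw]-\Sigma_{zw}(j/M)\,\gamma(j-l)\Big)^2\to0\qquad(M\to\infty).\tag{1}$$

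We call $\Sigma(s)$ the *local covariance matrix*. The terms $j=l$ in (1) show that, for almost every $s$, it is positive semidefinite with $\Sigma_{zz}(s)\le[z]^2$. Regularity is preserved when a member is replaced by a finite linear combination of members, and $\Sigma$ is bilinear.

The definition restricts only moments and allows jumps. With $\alpha=1$ it covers staggered adoption, as shown below, and Gaussian random walks $\int_0^s\sigma\,dB$ with continuous volatility $\sigma$. With $\alpha<1$ it covers $\sigma(s)B^{\alpha/2}(s)$, where $\sigma$ is Lipschitz and $B^{\alpha/2}$ is fractional Brownian motion with Hurst index $\alpha/2$. In the last two examples $\Sigma=\sigma^2$.

## 3 Results for persistent regressors

### 3.1 Setup and estimands

The data are generated by
$$X_{it}=x(U_i,t/T),\qquad Y_{it}=Y^\parallel_{it}+e_{it},\qquad Y^\parallel_{it}=y(U_i,V_t,t/T).$$
The unit effect $U_i$ takes values in a Polish space. It may contain the entire treatment path, so selection and dynamic effects are allowed. We expand $y$ in an orthonormal system $\psi_0=1,\psi_1,\dots$ of $L^2(P_V)$:
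$$y(u,v,s)=\sum_{k\ge0}y_k(u,s)\psi_k(v).$$
We regard $x$ and the $y_k$ as processes in $s$ whose randomness comes from $U_i$.

**Assumption 1.**

(i) The $U_i$ are i.i.d. The sequence $(V_t)$ is strictly stationary and independent of $(U_i)$. The maximal correlations between $V_0$ and $V_l$ are summable over $l$.

(ii) Given $(U,V)$, the rows of $e$ are independent with mean zero, and $\mathbb E(e_{it}^2\mid U,V)\le C$.

**Assumption 2.** The family $(x,y_0,y_1,\dots)$ is $\alpha$-regular, and $\int_0^1\Sigma_{xx}>0$.

Where $\Sigma_{xx}(s)>0$, let $\beta(s)=\Sigma_{xy_0}(s)/\Sigma_{xx}(s)$, and put $\beta(s)=0$ elsewhere. This is the slope from regressing short changes in $y_0$ on short changes in $x$ at date $s$. The first estimand is the convex average
$$\beta_{\rm PC}=\frac{\int_0^1\Sigma_{xx}(s)^{p/2}\,\beta(s)\,ds}{\int_0^1\Sigma_{xx}(s)^{p/2}\,ds}.\tag{2}$$
For the second, let $\Omega_\beta(s)$ be the local covariance matrix of $(y_0-\beta x,y_1,y_2,\dots)$, and define
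$$J(\beta)=\int_0^1{\rm Tr}\big[\Omega_\beta(s)^{p/2}\big]\,ds,\qquad\mathcal B_{\rm IFE}=\operatorname*{argmin}_\beta J(\beta).\tag{3}$$
The function $J$ is finite, convex and coercive (Appendix A.1). Thus $\mathcal B_{\rm IFE}$ is a point or, as can happen for a median, a compact interval. Formally setting $\alpha=0$ reduces both estimands to the variance-weighted average $\int\Sigma_{xy_0}/\int\Sigma_{xx}$.

### 3.2 Probability limits under high-level assumptions

We begin with the approximation result on which the other theorems rest.

**Theorem 1 (Error of the best rank-$R$ approximation).** *Let Assumption 1(i) hold. Let $(z_0,z_1,\dots)$ be $\alpha$-regular with local covariance matrix $\Sigma$, and put $A_{it}=\sum_kz_k(U_i,t/T)\psi_k(V_t)$. If $R\to\infty$ and $R=o(\min(n,T))$, then*
$$R^\alpha d_R(A)^2\to_P c_\alpha\Big(\int_0^1{\rm Tr}\big[\Sigma(s)^{p/2}\big]ds\Big)^{2/p},\qquad c_\alpha=\frac{\Gamma(1+\alpha)\sin(\pi\alpha/2)}{\alpha\,\pi^{1+\alpha}}.$$

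In particular $d_{2R}(X)\to_P0$, so the non-collinearity condition of Juodis and Weidner (2026) fails. Both estimators nevertheless settle down.

**Theorem 2 (Limit of the IFE estimator).** *Let Assumptions 1 and 2 hold, and assume*

*(i) $R\to\infty$ and $R=o(\min(n,T))$;*

*(ii) $R^{1+\alpha}\|e\|^2/(nT)=o_P(1)$.*

*Then ${\rm dist}(\widehat\beta_{\rm IFE},\mathcal B_{\rm IFE})\to_P0$.*

Condition (ii) keeps the $R$th singular value of $X$ above the noise. If $\|e\|=O_P(\sqrt n+\sqrt T\log T)$, it holds whenever $R=o(\min(\sqrt T,\sqrt n/\log^2T))$. This is the range of $R$ used by Juodis and Weidner (2026).

**Theorem 3 (Limit of the PC estimator).** *Let Assumptions 1 and 2 hold, and assume*

*(i) $R\to\infty$ and $R=o(\min(n,T))$;*

*(ii) if $\alpha=1$, then $R=o(\sqrt n)$, $x(U,0)=0$, and for all $M$,*
$$\big(M\,\mathbb E[\Delta_jx\,\Delta_lx]\big)_{j,l}\succeq cI,\qquad\big(M\,\mathbb E[\Delta_jy_0\,\Delta_ly_0]\big)_{j,l}\preceq CI.$$

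*Then $\widehat\beta_{\rm PC}\to_P\beta_{\rm PC}$.*

The matrix bounds in (ii) hold, for example, for martingales whose local variances are bounded above and away from zero. For random walks, PC therefore weights dates by the standard deviation of the innovation. Staggered adoption does not need (ii), as the next result shows.

### 3.3 Staggered adoption under low-level assumptions

Let $G_i=G(U_i)$, with $G_i=\infty$ for units that are never treated, and let
$$x(u,s)=1\{s\ge G(u)\},\qquad y(u,v,s)=m(u,v,s)+\tau(u,v,s)\,x(u,s).$$
Here $m$ is the mean untreated outcome and $\tau$ is the treatment effect. Since $u$ determines $G$, the effect may depend on the time since adoption. The impact effect is $\theta(u,v)=\tau(u,v,G(u))$, set to zero if $G(u)=\infty$.

Write $m_k,\tau_k,\theta_k$ for the coefficients on $\psi_k$. The mean impact effect of cohort $g$ is $\bar\theta(g)=\mathbb E[\theta_0(U)\mid G=g]$. Let $\|\theta-\beta\|_{*,g}$ be the nuclear norm of the integral operator from $L^2(P_V)$ to $L^2(P_{U\mid G=g})$ with kernel $\theta(u,v)-\beta$.

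**Theorem 4 (Staggered adoption).** *Let Assumption 1 hold, and assume*

*(i) $G\in(g_0,g_1]\cup\{\infty\}$, where $0\le g_0<g_1\le1$, and $G$ has a continuous positive density $f$ on $[g_0,g_1]$;*

*(ii) for all $u$, the functions $m_k(u,\cdot)$ and $\tau_k(u,\cdot)$ are bounded by $L_k$ and $L_k$-Lipschitz, where $\sum_kL_k<\infty$;*

*(iii) $\mathbb E[\theta_k\mid G=g]$ and $\mathbb E[\theta_k\theta_l\mid G=g]$ are continuous on $[g_0,g_1]$ for all $k,l$.*

*Then Assumption 2 holds with $\alpha=1$, and*
$$\beta_{\rm PC}=\frac{\int\sqrt{f(g)}\,\bar\theta(g)\,dg}{\int\sqrt{f(g)}\,dg},\qquad \mathcal B_{\rm IFE}=\operatorname*{argmin}_\beta\int\sqrt{f(g)}\,\|\theta-\beta\|_{*,g}\,dg .$$
*Theorem 2 applies to $\widehat\beta_{\rm IFE}$. Moreover, $\widehat\beta_{\rm PC}\to_P\beta_{\rm PC}$ whenever $R\to\infty$ and $R=o(\min(T,n/\log n))$.*

Condition (i) requires many adoption dates. It allows a pre-treatment period and a never-treated group, but needs neither.

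Condition (ii) is the smoothness requirement. It holds for finite factor models with bounded loadings. By polynomial approximation, it also holds if $V_t\in[0,1]^d$ and $m$, $\tau$ and their $s$-derivatives have bounded derivatives in $v$ up to order $d+1$.

There is no overlap condition, so adoption may be a deterministic function of the confounders. If the impact effect is constant, both estimators are consistent for it.

### 3.4 Medians and sign reversal

The IFE limit is explicit in several cases.

**Theorem 5 (The IFE estimand).** *In (a)–(c), let the assumptions of Theorem 4 hold.*

*(a) If $\theta(u,v)=\bar\theta(G(u))$, then $\mathcal B_{\rm IFE}$ is the set of medians of $\bar\theta(g)$ under the density proportional to $\sqrt{f(g)}$.*

*(b) Suppose $\theta(u,v)=\bar\theta(g)+\xi(u)+\eta(g,v)$ with $g=G(u)$, where within cohort $g$ the last two terms have mean zero and standard deviations $\sigma_\xi(g)$ and $\sigma_\eta(g)$. Then*
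$$J(\beta)=\int\sqrt{f(g)}\,\sqrt{(\bar\theta(g)-\beta)^2+(\sigma_\xi(g)+\sigma_\eta(g))^2}\;dg,$$
*and $\mathcal B_{\rm IFE}\subseteq[\min\bar\theta,\max\bar\theta]$.*

*(c) Suppose adopters have $\theta(u,v)=\beta_0+\lambda(u)\phi(v)$, with $\lambda(U)$ independent of $G$. Let $\mu=\mathbb E\lambda\,\mathbb E\phi>0$ and $\sigma={\rm sd}(\lambda)\,{\rm sd}(\phi)>0$. Then*
$$\beta_{\rm PC}=\beta_0+\mu,\qquad\mathcal B_{\rm IFE}=\{\beta_0+\max(\mu-\sigma,0)\}.$$

*(d) For every $\alpha\in(0,1]$ there is a model satisfying Assumptions 1 and 2 in which $Y_{it}=\theta(U_i,V_t)X_{it}$, the effects $\theta$ are strictly positive and independent of $X$, and $\mathcal B_{\rm IFE}\subset(-\infty,0)$.*

For an example of (c), randomize the adoption dates, set $m=0$, and let $\tau=-\frac12+\lambda\phi$ at all dates. Let each of $\lambda$ and $\phi$ equal $1$ with probability $0.9$ and $11$ otherwise. Then $\mu=4$ and $\sigma=9$. Every treatment effect is at least $\frac12$, and the mean effect is $3.5$. TWFE is unbiased for $3.5$ and PC converges to it, but IFE converges to $-\frac12$.

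Part (c) also shows that the limit $\beta_0$, found by Cardoso et al. (2026) for a single adoption date, carries over to this staggered design exactly when $\sigma\ge\mu$.

## 4 Discussion and Extensions

### 4.1 Inference

Juodis and Weidner (2026) find that approximation bias prevents inference in their setting. Under staggered adoption, the bias of PC can be made negligible by using more factors. This is possible because the factors are extracted from $X$, which contains no transitory noise.

Write $\widehat\beta_{\rm PC}=\sum_{i,t}a_{it}Y_{it}$ with $a_{it}=W_{it}/\|W\|_2^2$. Since $WX'=WW'$ and $W'X=W'W$,
$$w_i:=\sum_ta_{it}X_{it}=\frac{\sum_tW_{it}^2}{\|W\|_2^2},\qquad\tilde w_t:=\sum_ia_{it}X_{it}=\frac{\sum_iW_{it}^2}{\|W\|_2^2}.$$
Each set of weights is observed, nonnegative and sums to one. Never-treated units have $a_{it}=0$. We condition on the adoption dates and target
$$\beta_{nT}=\sum_{i:\,G_i<\infty}w_i\,\bar\theta(G_i).$$
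With $\widehat u_{it}=Y_{it}-\widehat\beta_{\rm PC}X_{it}$, let
$$\widehat\sigma^2=\sum_i\Big(\sum_ta_{it}\widehat u_{it}\Big)^2+\sum_t\Big(\sum_ia_{it}\widehat u_{it}\Big)^2 .$$
This is the two-way clustered variance of Cameron et al. (2011), without the subtracted diagonal term.

**Theorem 6 (Inference for the PC estimator).** *In addition to the assumptions of Theorem 4, assume*

*(i) the $V_t$ are i.i.d., and given $(U,V)$ the covariance matrix of each row of $e$ has spectral norm at most $C$;*

*(ii) $\bar m_k(g,s)=\mathbb E[m_k(U,s)\mid G=g]$ and $\bar\tau_k(g,s)=\mathbb E[\tau_k(U,s)\mid G=g]$ have continuous derivatives up to order two on $[g_0,g_1]\times[0,1]$, bounded by $L_k$;*

*(iii) ${\rm Var}(\theta_0(U)\mid G=g)\ge c$ on $[g_0,g_1]$;*

*(iv) $c\le n/T\le C$, $R/\sqrt n\to\infty$, and $R=o(n/\log n)$.*

*Then $\beta_{nT}\to_P\beta_{\rm PC}$, and there are functions $\sigma_{nT}$ of the adoption dates such that*
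$$\frac{\widehat\beta_{\rm PC}-\beta_{nT}}{\sigma_{nT}}\to_d N(0,1),\qquad\widehat\sigma\ge(1-o_P(1))\,\sigma_{nT},\qquad\widehat\sigma=O_P(n^{-1/2}).$$

Hence $\widehat\beta_{\rm PC}\pm1.96\,\widehat\sigma$ covers $\beta_{nT}$ with asymptotic probability at least 95%. The interval can be conservative, because $\widehat\sigma^2$ also counts differences between cohort means.

### 4.2 Dynamic effects

Neither estimator gives weight to effects long after adoption. Under the assumptions of Theorem 4, no estimator could recover these effects. Replacing $(m,\tau)$ by $(m+(\tau-\theta)x,\ \theta)$ preserves the data and the assumptions, and removes all dynamics.

Very short transients also drop out. The proofs of the probability limits are unaffected if $Y^\parallel$ is changed by a function of $(U,V)$ of norm $o_P(R^{-\alpha/2})$. Under staggered adoption, this covers bounded anticipation or phase-in effects lasting $o(T/R)$ periods. The impact effect is therefore best read as the effect about $T/R$ periods after adoption. The number of factors acts as an inverse bandwidth in a regression discontinuity design in time.

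### 4.3 The number of factors

Theorem 2 allows $R$ to grow arbitrarily slowly. If $\|e\|^2=o_P(nT)$, a diagonal argument therefore gives, for every $\epsilon>0$,
$$\lim_{R\to\infty}\limsup_{n,T\to\infty}\mathbb P\big({\rm dist}(\widehat\beta_{\rm IFE},\mathcal B_{\rm IFE})>\epsilon\big)=0 .$$
So the sign reversal also occurs with a large fixed number of factors. Adding unit and time dummies does not remove it, because the resulting objective lies between $d_{R+2}$ and $d_R$.

## 5 Conclusions

What a factor-augmented regression estimates depends on the persistence of the regressor. For persistent regressors, PC remains a convex average of local effects, with variance weights replaced by a power of the local variance. IFE minimizes a different criterion and need not preserve the sign of the effects. Under staggered adoption, both estimators describe only impact effects, and PC admits root-$n$ inference.

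The results concern a single regressor, and those for staggered adoption require many adoption dates. We have not derived the limit distribution of IFE, or its behavior when $R$ is so large that the factors fit the noise.

## Appendix: Proofs

### A.1 Preliminaries

Let $s_j(A)$ be the $j$th largest singular value of $A$, and let $\sigma_j(A)=s_j(A)/\sqrt{nT}$. We use the standard inequalities
$$d_{r+r'}(A+B)\le d_r(A)+d_{r'}(B),\qquad\sigma_j(A)^2\le\tfrac2j\,d_{\lfloor j/2\rfloor}(A)^2,\tag{4}$$
$$|\langle A,B\rangle|\le|B|_{\rm op}\sum_j\sigma_j(A)\le\sqrt{{\rm rank}A}\;|A|\,|B|_{\rm op}.\tag{5}$$
If $H$ is a function of $(U,V)$, independence of the rows of $e$ and Cauchy–Schwarz within each row give
$$\mathbb E\big[\langle H,e\rangle^2\mid U,V\big]\le C|H|^2/n.\tag{6}$$

For $A_{it}=z(U_i,t/T)\psi_k(V_t)$, let $A^{(M)}$ be obtained by rounding $t/T$ up to a multiple of $1/M$ in the argument of $z$. Then
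$${\rm rank}\,A^{(M)}\le M,\qquad\mathbb E|A-A^{(M)}|^2\le[z]^2M^{-\alpha}.\tag{7}$$
Expected squared errors for different $k$ add, by orthonormality and the independence of $U$ and $V$.

For almost every $s$, the local covariance matrix of a regular family $(z_k)$ is the Gram matrix of vectors $b_k(s)$ with $\|b_k(s)\|\le[z_k]$. Let $B(s)$ be the operator with these columns. Since $p\ge1$,
$${\rm Tr}\big[\Sigma(s)^{p/2}\big]=\|B(s)\|_{S_p}^p,\qquad\|B(s)\|_{S_p}\le\sum_k[z_k].\tag{8}$$
Choose Gram vectors jointly for $(x,y_0,y_1,\dots)$. The operator $B_q(s)$ belonging to $q_1Y^\parallel+q_2X$ is then linear in $q=(q_1,q_2)$. Hence
$$N(q)=c_\alpha^{1/2}\Big(\int_0^1\|B_q(s)\|_{S_p}^p\,ds\Big)^{1/p}$$
is a finite seminorm, with $N(0,1)>0$ and $N(1,-\beta)=c_\alpha^{1/2}J(\beta)^{1/p}$. It follows that $J$ is finite, convex and coercive.

### A.2 Proofs for Section 3.2

**Proof of Theorem 1.** In Steps 1–4, suppose that only $z_0,\dots,z_{K-1}$ are nonzero. Write $z$ and $\psi$ for the corresponding $K$-vectors, and put $\mathcal I=\int{\rm Tr}[\Sigma^{p/2}]$.

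*Step 1: discretize time.* Fix an integer $L\ge2$ and let $M=LR$. Round each of the $K$ components as in (7). The resulting $A^{(M)}$ has rank at most $MK$, and
$$R^\alpha\,\mathbb E|A-A^{(M)}|^2\le CL^{-\alpha}.\tag{9}$$
With $\lambda_r=M^{1+\alpha}\sigma_r(A^{(M)})^2$,
$$R^\alpha d_R(A^{(M)})^2=L^{-\alpha}\int_{1/L}^K\lambda_{\lceil uM\rceil}\,du.\tag{10}$$

Define three matrices:

- $D$ is $n\times MK$, with $i$th row $M^{\alpha/2}n^{-1/2}(\Delta_1z',\dots,\Delta_Mz')$ evaluated at $U_i$.
- $S=(1\{j\le l\})_{j,l\le M}\otimes I_K$.
- $\Psi$ is $MK\times T$. Its $t$th column equals $\sqrt{M/T}\,\psi(V_t)$ in block $\lceil Mt/T\rceil$ and is zero elsewhere.

Then $M^{(1+\alpha)/2}(nT)^{-1/2}A^{(M)}$ equals $DS\Psi$ plus a term of rank at most $K$ that comes from $z(0)$. The nonzero squared singular values of $DS\Psi$ are the nonzero eigenvalues of
$$\Phi S'D'DS\Phi,\qquad\Phi=(\Psi\Psi')^{1/2}.\tag{11}$$

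*Step 2: negligible changes.* Write $F\simeq F^*$ if $s_{\lceil uM\rceil}(F-F^*)=o_P(1)$ for every $u>0$. This holds if the difference has rank $o_P(M)$ or squared Frobenius norm $o_P(M)$. Call $F$ *tame* if $s_{\lceil uM\rceil}(F)=O_P(1)$ for every $u>0$. The inequalities
$$s_{i+j-1}(F+H)\le s_i(F)+s_j(H),\qquad s_{i+j-1}(FH)\le s_i(F)s_j(H)$$
show that $\simeq$ is transitive, preserves tameness, and is preserved under multiplication by tame matrices. They also show the following. If $F\simeq F^*$ and $s_{\lceil uM\rceil}(F^*)$ converges to a monotone function of $u$ at its continuity points, then $s_{\lceil uM\rceil}(F)$ has the same limit at those points.

*Step 3: replace each factor in (11).* The matrix $\Psi\Psi'$ is block diagonal. Each block is $M/T$ times a sum of $\psi(V_t)\psi(V_t)'$ over $T/M+O(1)$ consecutive periods. Assumption 1(i) and truncation give an $L^1$ law of large numbers. As $T/M\to\infty$, the blocks converge to $I_K$ in $L^1$, uniformly by stationarity. Hence $\Phi\simeq I$.

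Independence across units gives
$$\mathbb E\|D'D-\mathbb ED'D\|_2^2\le\frac{M^{2\alpha}}n\,\mathbb E\Big(\sum_j\|\Delta_jz\|^2\Big)^2\le\frac{CM^2}n=o(M).\tag{12}$$
Together with (1), this yields $D'D\simeq\big(\Sigma(j/M)\gamma(j-l)\big)_{j,l}$.

Split $\{1,\dots,M\}$ into consecutive segments with lengths of order $\sqrt M$. For a segment of length $m$, let $Z$ be the $m\times m$ matrix with $Z_{j,j+1}=1$, $Z_{m,1}=-1$ and zeros elsewhere. It is orthogonal, with eigenvalues $e^{i\omega}$ at $\omega=(2r-1)\pi/m$, $r=1,\dots,m$. In the time interval of each segment, choose a date $s$ at which $\Sigma(s)\succeq0$. Taking direct sums over segments, we claim that
$$S\simeq\bigoplus(I-Z)^{-1}\otimes I_K,\qquad D'D\simeq\bigoplus\Big(\sum_{l\in\mathbb Z}\gamma(l)Z^l\Big)\otimes\Sigma(s).\tag{13}$$

For the first relation, the inverses of the two sides differ only at the ends of the segments, and so by rank $O(\sqrt M)$. The two sides then differ by the same rank.

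For the second, truncate $\gamma$ at lag $l_0$, both on the right side and in $(\Sigma(j/M)\gamma(j-l))_{j,l}$. This changes each matrix by at most $C\sum_{|l|>l_0}|\gamma(l)|$ in spectral norm. The truncated matrices differ through $O(l_0^2\sqrt M)$ bounded entries at the ends of segments, and through the oscillation of $\Sigma$ within segments. By Riemann integrability, their squared Frobenius distance is $o(M)$. Letting $l_0\to\infty$ proves the claim.

Both right sides in (13) are tame. The first has singular values $|1-e^{i\omega}|^{-1}$, and the second is bounded.

*Step 4: compute the limit.* By Steps 2 and 3, the matrix (11) is equivalent to a positive semidefinite block diagonal matrix with eigenvalues $\mu_k(s)\chi(\omega)$. Here $\mu_k(s)$ are the eigenvalues of $\Sigma(s)$, and
$$\chi(\omega)=\frac{\sum_l\gamma(l)e^{il\omega}}{|1-e^{i\omega}|^2}=\kappa\sum_{j\in\mathbb Z}|\omega+2\pi j|^{-1-\alpha},\qquad\kappa=\Gamma(1+\alpha)\sin(\pi\alpha/2).$$
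The second equality is the formula for the spectral density of fractional Gaussian noise (Beran, 1994, Chapter 2).

By Riemann summation, the counting measure of these eigenvalues, divided by $M$, converges weakly to the measure $\nu$ of mass $K$ with
$$\nu(\lambda,\infty)=\frac1\pi\sum_k\int_0^1\!\!\int_0^\pi1\{\mu_k(s)\chi(\omega)>\lambda\}\,d\omega\,ds.$$
Let $Q(u)=\inf\{\lambda\ge0:\nu(\lambda,\infty)\le u\}$. By Step 2, $\lambda_{\lceil uM\rceil}\to_PQ(u)$ at continuity points of $Q$. These functions are monotone and bounded in probability on $[1/L,K]$. Hence (10) converges in probability to $L^{-\alpha}\int_{1/L}^KQ$.

On $(0,\pi]$ we have $\chi(\omega)=\kappa\omega^{-1-\alpha}+O(1)$, and the $\mu_k$ are bounded. Therefore $\lambda^{p/2}\nu(\lambda,\infty)\to\kappa^{p/2}\mathcal I/\pi$ as $\lambda\to\infty$. Equivalently, $u^{1+\alpha}Q(u)\to\kappa(\mathcal I/\pi)^{1+\alpha}$ as $u\to0$. It follows that
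$$L^{-\alpha}\int_{1/L}^KQ(u)\,du\to\frac\kappa\alpha\Big(\frac{\mathcal I}\pi\Big)^{1+\alpha}=c_\alpha\mathcal I^{2/p}\qquad(L\to\infty).$$
Since $|d_R(A)-d_R(A^{(M)})|\le|A-A^{(M)}|$, the bound (9) completes the proof for finite $K$.

*Step 5: infinitely many components.* Let $A_K$ be the sum over $k<K$, with $K$ so large that $\delta=\sum_{k\ge K}[z_k]<1/2$. For $k\ge K$, approximate component $k$ as in (7) with $M_k=\lfloor R[z_k]\rfloor$, and by zero if $M_k=0$. In either case the expected squared error is at most $2[z_k]^{2-\alpha}R^{-\alpha}$. The total rank is at most $r=\lceil\delta R\rceil$. As $2-\alpha\ge1$,
$$R^\alpha\,\mathbb E\,d_r(A-A_K)^2\le2\delta.$$
By (4),
$$d_{R+r}(A_K)-d_r(A-A_K)\le d_R(A)\le d_{R-r}(A_K)+d_r(A-A_K).$$
By (8), deleting the columns $k\ge K$ changes $\|B(s)\|_{S_p}$ by at most $\delta$. Apply the finite case with ranks $R\pm r$, and let $K\to\infty$. ∎

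**Proof of Theorem 2.** Put $\rho=R^{-\alpha/2}$ and $A(q)=q_1Y^\parallel+q_2X$.

*Step 1: uniform convergence without noise.* Theorem 1 gives $d_R(A(q))/\rho\to_PN(q)$ for each $q$. Let $r=\lceil\epsilon R\rceil$ with $0<\epsilon<1/4$, and put $E_r=d_r(Y^\parallel)+d_r(X)$. If $\|q-q'\|\le\delta$, then (4) gives
$$d_{R+2r}(A(q'))-\delta E_r\le d_R(A(q))\le d_{R-2r}(A(q'))+\delta E_r.$$
Apply Theorem 1 to $E_r$ and to a finite $\delta$-net of the unit circle. Letting $\delta\to0$ and then $\epsilon\to0$ shows that the convergence is uniform on the circle. By homogeneity, with $A_\beta=Y^\parallel-\beta X$,
$$d_R(A_\beta)/\rho=N(1,-\beta)+(1+|\beta|)\,o_P(1)\quad\text{uniformly in }\beta\in\mathbb R.\tag{14}$$

*Step 2: the noise.* Let $Y_R$ and $X_R$ be best rank-$R$ approximations to $Y^\parallel$ and $X$. Put $H_\beta=(Y^\parallel-Y_R)-\beta(X-X_R)$. By Theorem 1, (6) and $n^{-1/2}=o(\rho)$,
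$$|H_\beta|\le(1+|\beta|)O_P(\rho),\qquad|\langle H_\beta,e\rangle|\le(1+|\beta|)o_P(\rho^2).$$
If ${\rm rank}F\le R$, then $A_\beta-F-H_\beta$ has rank at most $3R$. Condition (ii) says that $\sqrt R\,|e|_{\rm op}=o_P(\rho)$. By (5),
$$|\langle A_\beta-F-H_\beta,e\rangle|\le o_P(\rho)\big(|A_\beta-F|+|H_\beta|\big).$$
Combining these bounds gives, uniformly in $\beta$ and $F$,
$$|\langle A_\beta-F,e\rangle|\le o_P(1)\big\{|A_\beta-F|^2+(1+\beta^2)\rho^2\big\}.$$

*Step 3: conclusion.* Expand $|A_\beta-F+e|^2$, minimize over $F$, and use (14). Uniformly in $\beta$,
$$\rho^{-2}\big\{d_R(Y-\beta X)^2-|e|^2\big\}=N(1,-\beta)^2+(1+\beta^2)\,o_P(1).$$
Since $N(1,-\beta)\ge|\beta|N(0,1)-N(1,0)$, minimizers exist and lie in a fixed compact set with probability tending to one. On that set the convergence is uniform, and the continuous limit is minimized exactly on $\mathcal B_{\rm IFE}$. ∎

For the PC estimator, Theorem 1 and (4) give
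$$R^\alpha|W|^2\to_PN(0,1)^2>0,\qquad|W|_{\rm op}=O_P(R^{-(1+\alpha)/2}).\tag{15}$$
The next lemma obtains the numerator by differentiating Theorem 1. The device is that of Griffiths' lemma in statistical mechanics.

**Lemma 1.** *Let $(x,z)$ be $\alpha$-regular with $\int\Sigma_{xx}>0$, let $R$ be as in Theorem 1, and put $Z_{it}=z(U_i,t/T)$. If $\alpha=1$, assume also that $\Sigma_{zz}=0$ almost everywhere on $\{\Sigma_{xx}=0\}$, and that $Z=F+H$ with*
$${\rm rank}F\le1,\qquad\langle F,W\rangle=o_P(1/R),\qquad|H(I-P)|^2=O_P(1/R).$$
*Then*
$$\widehat b:=\frac{\langle Z,W\rangle}{|W|^2}\to_P b:=\frac{\int_{\{\Sigma_{xx}>0\}}\Sigma_{xx}^{p/2-1}\Sigma_{xz}}{\int\Sigma_{xx}^{p/2}}.$$

**Proof.** Let
$$\varrho(h)=\left(\frac{\int(\Sigma_{xx}+2h\Sigma_{xz}+h^2\Sigma_{zz})^{p/2}}{\int\Sigma_{xx}^{p/2}}\right)^{2/p}.$$
In terms of Gram vectors, the integrand in the numerator is $\|b_x+hb_z\|^p$, which is uniformly Lipschitz in $h\in[-1,1]$. On $\{\Sigma_{xx}=0\}$ it is $o(|h|)$, either because $p>1$ or by assumption. Dominated convergence gives $\varrho(h)=1+2bh+o(|h|)$.

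Take any decomposition $Z=F+H$ with ${\rm rank}F\le r$. The matrix $X+hZ$ differs from $W+hH(I-P)$ by $(X+hH)P+hF$, which has rank at most $R+r$. Hence
$$\frac{d_{R+r}(X+hZ)^2}{|W|^2}\le1+2h\widehat b+\frac{2|h|\,|\langle F,W\rangle|+h^2|H(I-P)|^2}{|W|^2}.\tag{16}$$

If $\alpha=1$, use the assumed decomposition. For fixed $h$, the left side converges to $\varrho(h)$ by Theorem 1. Thus
$$2h(b-\widehat b)\le o(|h|)+h^2\Lambda+o_P(1),$$
where $\Lambda=O_P(1)$ does not depend on $h$. Small values of $h$ of both signs give $\widehat b\to_Pb$.

If $\alpha<1$, let $r=\lceil|h|^pR\rceil$, and let $F$ be a best rank-$r$ approximation to $Z$. By (7) and (4), $\mathbb E|H|^2\le Cr^{-\alpha}$ and $\mathbb E\sigma_j(Z)\le Cj^{-(1+\alpha)/2}$. The latter gives $\mathbb E\sum_j\sigma_j(F)\le Cr^{(1-\alpha)/2}$. Note that $1+p(1-\alpha)/2=2-p\alpha=p$. By (5) and (15), the last term in (16) is therefore at most $|h|^p\Lambda_h$, where
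$$\lim_{C\to\infty}\ \sup_{0<|h|\le1}\ \limsup_{n,T}\mathbb P(\Lambda_h>C)=0 .$$
The left side of (16) converges to $(1+|h|^p)^{-\alpha}\varrho(h)$, which is $1+2bh+o(|h|)$ because $p>1$. We conclude as before. ∎

**Proof of Theorem 3.** Let $Y_k$ be the matrix with entries $y_k(U_i,t/T)\psi_k(V_t)$, and let $\zeta_k^2=n^{-1}\sum_i\sup_sy_k(U_i,s)^2$. The matrix $W$ depends only on $U$. For $k\ge1$, Assumption 1(i) and Cauchy–Schwarz give
$$\mathbb E\big[\langle Y_k,W\rangle^2\mid U\big]\le\frac C{T^2}\sum_t\Big(\frac1n\sum_iy_k(U_i,t/T)W_{it}\Big)^2\le\frac{C\zeta_k^2|W|^2}T.$$
We have $\mathbb E\sum_k\zeta_k<\infty$. Using (6), (15) and $R=o(\min(n,T))$, we obtain
$$\widehat\beta_{\rm PC}=\langle Y_0,W\rangle/|W|^2+o_P(1).\tag{17}$$
This step does not use condition (ii). For $\alpha<1$, Lemma 1 finishes the proof.

For $\alpha=1$, condition (ii) implies $\Sigma_{xx}\ge c$ almost everywhere. Take $F_{it}=y_0(U_i,0)$, $H=Y_0-F$ and $M=R$. Let $\iota_j\in\mathbb R^T$ be the indicator of $t/T>(j-1)/M$. The rows of $X^{(M)}$ and $H^{(M)}$ are $\sum_j\Delta_jx\,\iota_j'$ and $\sum_j\Delta_jy_0\,\iota_j'$.

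Since $M^2/n\to0$, (12) shows that the bounds in (ii) hold for the sample second moments, with constants $c/2$ and $2C$, with probability tending to one. On that event, with $\Pi=\sum_j|(I-P)\iota_j|^2$,
$$\frac c{2M}\Pi\le|X^{(M)}(I-P)|^2,\qquad|H^{(M)}(I-P)|^2\le\frac{2C}M\Pi .$$
By (7) and (15), $|X^{(M)}(I-P)|^2=O_P(1/R)$. Hence $\Pi=O_P(1)$, and (7) gives $|H(I-P)|^2=O_P(1/R)$.

Some $j\le\sqrt M$ satisfies $|(I-P)\iota_j|^2\le2\Pi/\sqrt M$, and for this $j$ we have $|\mathbf 1-\iota_j|^2\le M^{-1/2}$. Thus $|(I-P)\mathbf 1|=o_P(1)$, and
$$|\langle F,W\rangle|\le\zeta_0\,|W|_{\rm op}\,|(I-P)\mathbf 1|=o_P(1/R).$$
Lemma 1 now applies. ∎

### A.3 Proofs for Sections 3.3 and 3.4

**Proof of Theorem 4, first part.** Write
$$y_k=\theta_kx+\ell_k,\qquad\ell_k=m_k+(\tau_k-\theta_k)x.\tag{18}$$
Since $\tau_k-\theta_k$ vanishes at $s=G$, the function $\ell_k(u,\cdot)$ is bounded by $3L_k$ and is $2L_k$-Lipschitz. The process $x$ has at most one jump, whose date has a bounded density. Hence $[x]\le C$ and $[y_k]\le CL_k$ for $\alpha=1$.

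Set $f=0$ outside $[g_0,g_1]$, and let $I_j=((j-1)/M,j/M]$. Then $\Delta_jy_k=\theta_k1\{G\in I_j\}+O(1/M)$. Uniformly in $j$ and $l$,
$$M\,\mathbb E[\Delta_jy_k\,\Delta_ly_{k'}]=1\{j=l\}\,M\!\int_{I_j}f(g)\,\mathbb E[\theta_k\theta_{k'}\mid G=g]\,dg+O(1/M).$$
The same holds for $x$, with $1$ in place of $\theta_k$. This proves (1), with Gram vectors $b_x(g)=\sqrt{f(g)}$ and $b_k(g)=\sqrt{f(g)}\,\theta_k$ in $L^2(P_{U\mid G=g})$. The operator in (8) for $Y^\parallel-\beta X$ is thus $\sqrt{f(g)}$ times the integral operator with kernel $\theta-\beta$. The formulas for $\beta_{\rm PC}$ and $\mathcal B_{\rm IFE}$ follow from (2) and (3). ∎

The rest of Theorem 4, and Theorem 6, use the following bounds on the weights defined in Section 4.1.

**Lemma 2.** *Under the assumptions of Theorem 4, let $R\to\infty$ and $R=o(\min(T,n/\log n))$. Uniformly in $s,g\in[0,1]$,*
$$\max_iw_i=O_P(1/n),\qquad\max_t\tilde w_t=O_P(1/T),\qquad\sum_{i,t}a_{it}^2=O_P\Big(\frac R{nT}\Big),$$
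$$\sum_i\Big(\sum_{t\ge sT}a_{it}\Big)^2=O_P\Big(\frac1{nR}\Big),\qquad\sum_t\Big(\sum_{i:G_i\le g}a_{it}\Big)^2=O_P\Big(\frac1{TR}\Big),\qquad\sum_{i:G_i\le g}\ \sum_{t\ge sT}a_{it}=O_P\Big(\frac1R\Big).$$

**Proof.** By (15), $|W|^{-2}=O_P(R)$ and $|W|_{\rm op}=O_P(1/R)$. The third bound follows at once.

Apply Chernoff's inequality on a grid of mesh $1/(2R)$. With probability tending to one, every interval of length $1/R$ contains at most $Cn/R$ adoption dates, and at least $cn/R$ if it lies in $[g_0,g_1]$.

Let $\iota_s=(1\{t/T\ge s\})_t$. For $s\in[g_0,g_1]$, choose an interval $I\subseteq[g_0,g_1]$ of length $1/R$ containing $s$. Let $\bar X$ be the average of the rows of $X$ with $G_i\in I$. It agrees with $\iota_s$ whenever $t/T\notin I$, so $|\iota_s-\bar X|^2\le2/R$. The vector $(I-P)\bar X$ is the same average of rows of $W$, and so has norm at most $|W|_{\rm op}\sqrt{R/c}$.

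The same argument applies to columns. Let $\kappa_g=(1\{G_i\le g\})_i$, and let $\tilde P$ be the corresponding projector onto left singular vectors. Average the columns with $t/T$ in an interval of length $1/R$ containing $g$. This average differs from $\kappa_g$ in at most $Cn/R$ entries. We obtain
$$\sup_{s\in[g_0,g_1]}|(I-P)\iota_s|+\sup_{g\in[0,1]}|(I-\tilde P)\kappa_g|=O_P(R^{-1/2}).\tag{19}$$

The nonzero rows of $W$ are $(I-P)\iota_{G_i}$, and its columns are $(I-\tilde P)\kappa_{t/T}$. This gives the first two bounds. Since $W=(I-\tilde P)W(I-P)$, (19) also gives
$$|W\iota_s/T|+|W'\kappa_g/n|=O_P(R^{-3/2}),\qquad\langle\kappa_g\iota_s',W\rangle=O_P(R^{-2})$$
for $s\in[g_0,g_1]$. The rows of $W$ lie in the row space of $X$, so they vanish before $g_0$ and are constant from $g_1$ on. For other $s$, the vector $W\iota_s$ therefore equals $W\iota_{g_0}$, or $W\iota_{g_1}$ times a number in $[0,1]$. Substituting $a_{it}=W_{it}/(nT|W|^2)$ gives the last three bounds. ∎

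A Lipschitz function satisfies $h(t/T)=h(0)+\int_0^1h'(s)1\{t\ge sT\}\,ds$, and there is a similar representation in $g$. Consequently, for functions $h_i$ on $[0,1]$ and $\tilde h_t$ on $[g_0,g_1]$ that are bounded by one and 1-Lipschitz,
$$\sum_i\Big(\sum_ta_{it}h_i(t/T)\Big)^2=O_P\Big(\frac1{nR}\Big),\qquad\sum_t\Big(\sum_ia_{it}\tilde h_t(G_i)\Big)^2=O_P\Big(\frac1{TR}\Big).\tag{20}$$
These bounds are uniform over the functions and depend only on the adoption dates.

**Proof of Theorem 4, second part.** By (20) and Cauchy–Schwarz, $\sum_{i,t}a_{it}\ell_0(U_i,t/T)=O_P(R^{-1/2})$. By (17) and (18),
$$\widehat\beta_{\rm PC}=\langle Z,W\rangle/|W|^2+o_P(1),\qquad Z_{it}=\theta_0(U_i)X_{it}.$$
Now $Z(I-P)$ has entries $\theta_0(U_i)W_{it}$, so $|Z(I-P)|\le L_0|W|$. Also, $\Sigma_{zz}$ vanishes wherever $f$ does. Lemma 1 with $F=0$ gives the result. ∎

**Proof of Theorem 5.** In (a), the kernel is constant within each cohort, so $\|\theta-\beta\|_{*,g}=|\bar\theta(g)-\beta|$.

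For (b) and (c), we use that a $2\times2$ matrix satisfies $\|B\|_{S_1}^2=\|B\|_2^2+2|\det B|$. Take orthonormal bases consisting of the constant and the standardized unit or time component. The two operators have matrices
$$\begin{pmatrix}\bar\theta(g)-\beta&\sigma_\eta(g)\\ \sigma_\xi(g)&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}r&\mathbb E\lambda\;{\rm sd}(\phi)\\ {\rm sd}(\lambda)\,\mathbb E\phi&\sigma\end{pmatrix},\quad r=\beta_0+\mu-\beta.$$
The first gives the formula in (b). Each integrand is strictly increasing in $|\beta-\bar\theta(g)|$, which gives the inclusion. For the second, the squared nuclear norm is $r^2+2\sigma|r-\mu|$ plus a constant. Its unique minimizer is $r=\min(\mu,\sigma)$, which proves (c).

For (d), let $x$ be fractional Brownian motion with Hurst index $\alpha/2$. Independently of $x$, give units and periods i.i.d. types in $\{1,2\}$ with probabilities $q_1^2$ and $q_2^2$, where $q$ is a positive unit vector. For unit type $j$ and period type $k$, let the effect be $B_{jk}/(q_jq_k)$, where
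$$B=\begin{pmatrix}\epsilon&1\\1&1\end{pmatrix},\qquad0<\epsilon<1.$$
All effects are positive and Assumptions 1 and 2 hold. By (8), $J(\beta)=\|B-\beta qq'\|_{S_p}^p$. Since $B$ is symmetric and invertible,
$$J'(0)=-p\,q'B(B^2)^{p/2-1}q.$$
At $\epsilon=0$, the eigenvalues of $B$ are $\varphi=(1+\sqrt5)/2$ and $-1/\varphi$. The $(1,1)$ entry of $B(B^2)^{p/2-1}$ is then
$$\frac{\varphi^{p-1}-\varphi^{3-p}}{1+\varphi^2},$$
which is negative because $p<2$. For small $\epsilon$ and $q_2$ we therefore have $J'(0)>0$. By convexity, every minimizer of $J$ is negative. ∎

### A.4 Proof for Section 4.1

**Proof of Theorem 6.** We condition on the adoption dates throughout and omit never-treated units from all sums. On an event of probability arbitrarily close to one, the bounds of Lemma 2 and (20) hold with a fixed constant, and we work on that event. Put
$$\epsilon_n=\frac1{nR}+\frac1{TR}+\frac R{nT}=o(1/n).$$

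*Step 1: the smooth part.* Consider $\sum_{i,t}a_{it}\ell_0(U_i,t/T)$. By (20) and independence across units, its variance is $O(\epsilon_n)$. For its mean, write
$$\mathbb E[\ell_0(U,s)\mid G=g]=\bar m_0(g,0)+\int_0^1\big\{\partial_s\bar m_0(g,r)+\partial_s\bar\tau_0(g,r)1\{g\le r\}\big\}1\{s\ge r\}\,dr.$$
As functions of $g$, both $\bar m_0(g,0)$ and the expression in braces are left-continuous and bounded, with variation bounded uniformly in $r$. They are therefore signed mixtures of indicators $1\{g\le g'\}$ with bounded total mass. By the last bound of Lemma 2, the mean is $O(1/R)=o(n^{-1/2})$.

*Step 2: sums over units.* Let $g_t$ be the point of $[g_0,g_1]$ nearest to $t/T$. Put $\tau_{kt}=\bar\tau_k(g_t,t/T)$ and
$$\delta_{kt}=\sum_ia_{it}y_k(U_i,t/T)-\tilde w_t\tau_{kt}.$$
Its variance is at most $4L_k^2\sum_ia_{it}^2$. Its mean is $\sum_ia_{it}\tilde h_t(G_i)$, where
$$\tilde h_t(g)=\bar m_k(g,t/T)+\big(\bar\tau_k(g,t/T)-\tau_{kt}\big)1\{g\le t/T\}.$$
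This function is bounded by $CL_k$ and is $CL_k$-Lipschitz on $[g_0,g_1]$. By (20),
$$\mathbb E\sum_t\delta_{kt}^2\le CL_k^2\epsilon_n.\tag{21}$$

*Step 3: asymptotic normality.* Let $\xi_i=\theta_0(U_i)-\bar\theta(G_i)$ and $\eta_t=\sum_{k\ge1}\tau_{kt}\psi_k(V_t)$. By (18),
$$\widehat\beta_{\rm PC}-\beta_{nT}=\sum_iw_i\xi_i+\sum_t\tilde w_t\eta_t+\sum_{i,t}a_{it}\ell_0(U_i,t/T)+\sum_{k\ge1}\sum_t\delta_{kt}\psi_k(V_t)+\sum_{i,t}a_{it}e_{it}.$$
The third term is $o_P(n^{-1/2})$ by Step 1. The $\delta_{kt}$ are independent of the i.i.d. sequence $(V_t)$, so (21) and Minkowski's inequality show that the fourth term has $L^2$ norm $O(\epsilon_n^{1/2})$. The fifth has variance $O(\epsilon_n)$ by condition (i).

The $\xi_i$ and $\eta_t$ are mutually independent with mean zero. Their squares are uniformly integrable, because $|\xi_i|\le2L_0$ and $|\eta_t|\le\sum_kL_k|\psi_k(V_t)|\in L^2$. Define
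$$\sigma_{nT}^2=\sum_iw_i^2\,\mathbb E\xi_i^2+\sum_t\tilde w_t^2\,\mathbb E\eta_t^2.$$
All weights are $O(1/n)$, and $\sum_iw_i^2\ge1/n$. With condition (iii), this gives $c/n\le\sigma_{nT}^2\le C/n$. Lindeberg's theorem gives the normal limit. Theorem 4 then gives $\beta_{nT}\to_P\beta_{\rm PC}$.

*Step 4: the variance estimator.* We have
$$\mathbb E\sum_i\Big(\sum_ta_{it}Y_{it}-w_i\theta_0(U_i)\Big)^2+\mathbb E\sum_t\Big(\sum_ia_{it}Y_{it}-\tilde w_t(\tau_{0t}+\eta_t)\Big)^2\le C\epsilon_n.$$
In the first sum, $\ell_0$ is controlled by (20), while the terms $k\ge1$ and the noise contribute at most $C\sum_{i,t}a_{it}^2$. The second sum is controlled by (21), Minkowski's inequality, and the same bound for the noise.

Since $\widehat\beta_{\rm PC}-\beta_{nT}=o_P(1)$, it follows that
$$\widehat\sigma^2=\sum_iw_i^2\big(\xi_i+\bar\theta(G_i)-\beta_{nT}\big)^2+\sum_t\tilde w_t^2\big(\eta_t+\tau_{0t}-\beta_{nT}\big)^2+o_P(1/n).$$
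The weak law for independent, uniformly integrable summands gives
$$\widehat\sigma^2=\sigma_{nT}^2+\sum_iw_i^2\big(\bar\theta(G_i)-\beta_{nT}\big)^2+\sum_t\tilde w_t^2\big(\tau_{0t}-\beta_{nT}\big)^2+o_P(1/n).$$
The two sums are nonnegative and of order $O(1/n)$. This proves both claims about $\widehat\sigma$. ∎
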